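\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{expl}[theorem]{Example}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\x{{\bf x}}
\def\y{{\bf y}}

\begin{document}
\title[The number of minimal solutions]{The number of minimal solutions of a linear Diophantine equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h(n)$ be the number of minimal nonnegative solutions of $x_1+2x_2+\ldots+nx_n=y_1+2y_2+\ldots+ny_n$. These solutions are the primitive partition identities of Diaconis, Graham and Sturmfels with parts at most $n$. We determine their rate of growth: $\log h(n)\sim\pi\sqrt{2n}$. We also show that the largest number of distinct parts in such an identity is asymptotic to $\sqrt{6n}$. The first result gives the asymptotically largest logarithmic size of the Graver basis of a one-row matrix whose entries have distinct absolute values in $\{1,\ldots,n\}$.
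\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{Introduction}
For a positive integer $n$, consider the solutions $(\x,\y)\in\Z_{\geq0}^n\times\Z_{\geq0}^n$ of
\begin{equation}\label{eq:lde}
x_1+2x_2+\ldots+nx_n=y_1+2y_2+\ldots+ny_n .
\end{equation}
A nonzero solution is {\em minimal} if it is not a sum of two nonzero solutions. The minimal solutions form the {\em Hilbert basis} of~\eqref{eq:lde}, and we write $h(n)$ for their number. Equation~\eqref{eq:lde} is universal: if the coefficients on each side of an equation $\sum a_ix_i=\sum b_jy_j$ are distinct elements of $\{1,\ldots,n\}$, then its Hilbert basis is a subset of that of~\eqref{eq:lde}.

Diaconis, Graham and Sturmfels~\cite{DGS} studied these solutions under the name {\em primitive partition identities}. Their size and location are well understood. Lambert~\cite{La} (see also~\cite{DGS}) proved that
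\begin{equation}\label{eq:Lam}
x_1+\ldots+x_n\leq n\quad\mbox{and}\quad y_1+\ldots+y_n\leq n .
\end{equation}
Sissokho sharpened these bounds in~\cite{S1}. In~\cite{S2} he proved a conjecture of Henk--Weismantel and Ho\c{s}ten--Sturmfels: every minimal solution lies in the convex hull of $0$ and the $n^2$ solutions given by $x_i=j$, $y_j=i$.

Much less is known about their number, which has been tabulated for small $n$ (see~\cite[Chapter~6]{St}). Writing $p$ for the partition function, the partitions of $n$ and the bounds~\eqref{eq:Lam} give
\begin{equation}\label{eq:old}
e^{(1+o(1))\pi\sqrt{2n/3}}=p(n)\leq h(n)\leq e^{O(n)} .
\end{equation}
The parallel counting problem for one congruence arose in Kac's work on invariants of binary forms. It was studied by Dixmier, Erd\H{o}s and Nicolas~\cite{DEN}; see~\cite{Po} for a survey. Nguyen and Vu~\cite{NV} used inverse theorems for subset sums, in the line of Szemer\'edi and Vu~\cite{SV}, to count zero-sum free sequences of bounded multiplicity modulo a prime. To our knowledge, the order of magnitude of $\log h(n)$ has remained undetermined. We find its asymptotic value, which shows that neither bound in~\eqref{eq:old} is sharp.

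In the inductive step of~\cite{S2}, a part $a$ on one side and a part $b$ on the other are replaced by their difference, and minimality is preserved. Our construction for the lower bound resembles undoing such steps, for one fixed $b$. For the upper bound we {\em contract} groups of parts into their sums until they can be cancelled by a small set of parts with many subset sums. That small set is supplied by a theorem of Conlon, Fox and Pham~\cite{CFP}. The device of combining such a set with rounding in a zonotope is also borrowed, from~\cite{CFP} and from Pham and Zakharov~\cite{PZ}.

We state the main theorems in Section~\ref{sec:main} and apply them to Graver bases in Section~\ref{sec:Grv}. The proofs are in Section~\ref{sec:proof}. Section~\ref{sec:ex} illustrates the construction behind the lower bound.

\subsection{Main theorems}\label{sec:main}
\begin{theorem}\label{thm:count}
The number of minimal solutions of~\eqref{eq:lde} satisfies
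\[\log h(n)=\pi\sqrt{2n}+O\left(\frac{\sqrt n}{\log n}\right).\]
\end{theorem}

\begin{theorem}\label{thm:supp}
The largest number of nonzero coordinates in a minimal solution of~\eqref{eq:lde} is $\sqrt{6n}+O(\sqrt n/\log n)$. The same holds for minimal solutions with all coordinates in $\{0,1\}$.
\end{theorem}

We identify a solution with the unordered sequence $S$ of integers containing $x_i$ copies of $i$ and $y_j$ copies of $-j$. The solution is minimal exactly when $S$ has sum zero and no nonempty proper subsequence does. We then call $S$ {\em minimal}. The distinct terms of $S$ are its {\em values}. Throughout, $n$ is large, implied constants are absolute, and
\[L=\log n,\qquad r=\sqrt n/L^2 .\]
Both upper bounds come from the following statement. It says that a minimal solution is essentially encoded by a partition of an integer of size at most about $3n$.

\begin{prop}\label{prop:list}
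There is a family of $n^{O(1)}$ lists of distinct integers with the following property. For each minimal $S$, one can choose a list $(w_1,w_2,\ldots)$ in the family and a set of $O(r)$ {\em exceptional} values such that every nonexceptional term of $S$ is in the list, and
\[\sum_i i\,m_i\leq\big(3+O(1/L)\big)n,\]
where $m_i$ is the number of nonexceptional terms equal to $w_i$.
\end{prop}

\begin{rmk}
Theorem~\ref{thm:count} is an asymptotic formula for $\log h(n)$. We do not obtain one for $h(n)$ itself.
\end{rmk}

\subsection{Graver bases}\label{sec:Grv}
The {\em Graver basis} of an integer matrix consists of the nonzero integer vectors in its kernel that are not sums of two such vectors from the same closed orthant.

\begin{cor}\label{cor:Grv}
Suppose that the entries of a one-row integer matrix have distinct absolute values in $\{1,\ldots,n\}$. Then its Graver basis has at most
\[h(n)-n=e^{\pi\sqrt{2n}+O(\sqrt n/\log n)}\]
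elements, with equality for $(1,2,\ldots,n)$. Each element has at most $(1+o(1))\sqrt{6n}$ nonzero coordinates.
\end{cor}
\begin{proof}
The map $(\x,\y)\mapsto\x-\y$ is a bijection from the minimal solutions other than the $n$ identities $i=i$ onto the Graver basis of $(1,2,\ldots,n)$. Deleting columns passes to a subset of the Graver basis, and changing signs of columns preserves its size. Now apply Theorems~\ref{thm:count} and~\ref{thm:supp}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}
We first prove four lemmas, then Proposition~\ref{prop:list}, and finally the two theorems.

\subsection{Preliminary lemmas}
Fix a minimal $S$ with at least three terms. It has at most $2n$ terms by~\eqref{eq:Lam}, and no two of its values are opposite. For a subsequence $B$, let $\sigma(B)$ be its sum, and let its {\em mass} $\mu(B)$ be the sum of the absolute values of its terms. A set of values is regarded as a subsequence with one copy of each. We write $\|y\|$ for the distance from $y$ to $\Z$.

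We say that $B$ {\em represents} an integer $z$ if $z$ is the sum of a nonempty proper subsequence of $B$. By minimality,
\begin{equation}\label{eq:star}
\mbox{$B$ does not represent $-\sigma(E)$ for any subsequence $E$ of $S\setminus B$.}
\end{equation}
Here $E$ may be empty. The first lemma is the form in which we use contraction.

\begin{lemma}\label{lem:chain}
Let $g,q$ be positive integers and $k\geq1$. Suppose that $B$ represents every multiple of $gq$ in a closed interval $I$ of length at least $gqk$. Then $0\notin I$. If $y=\min I>0$, then the terms of $S\setminus B$ in $g\Z\cap[-gk,0)$ have total mass less than $y+gqk$. The symmetric statement holds if $\max I<0$.
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:star}. Any $q$ of the terms in question include a nonempty block with sum divisible by $gq$. Contract such blocks until fewer than $q$ original terms remain. Each block has mass at most $gqk$, and the remainder has mass less than $gqk$. If the blocks had total mass at least $y$, then some partial sum of their masses would lie in $I$. This contradicts~\eqref{eq:star}.
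\end{proof}

A {\em generalized progression} of dimension $d$ is a set $P=\{\sum_{i=1}^d v_ig_i:\ v_i\in\Z,\ a_i\leq v_i\leq b_i\}$ with $g_i\in\Z$. It is {\em proper} if these sums are distinct. The dilate $tP$ is obtained by multiplying all $a_i$ and $b_i$ by $t$.

\begin{theorem}[Conlon--Fox--Pham~{\cite[Theorem~1.5]{CFP}}]\label{thm:CFP}
For $\beta>1$ and $0<\eta<1$ there are constants $c,d_0>0$ with the following property. Let $A\subseteq\{1,\ldots,n\}$ have $m$ elements, where $n\leq m^\beta$, and let $m^\eta\leq s\leq cm/\log m$. Then there are a set $\hat A\subseteq A$ with $|\hat A|\geq m-c^{-1}s\log m$ and a proper generalized progression $P\supseteq\hat A\cup\{0\}$ of dimension at most $d_0$. Moreover, $csP$ is proper, and the subset sums of some $A'\subseteq\hat A$ with $|A'|\leq s$ contain a translate of $csP$.
\end{theorem}

\begin{lemma}\label{lem:abs}
Let $A$ be a set of $m\geq n^{0.48}$ values of $S$, and let $n^{0.009}\leq s\leq m/L^2$. There exist sets $A'\subseteq\hat A\subseteq A$, an integer $w$, a dimension $d=O(1)$, a box $K=\prod_{i=1}^d[-k_i,k_i]$ with $k_i\in\Z_{\geq1}$, and a linear form $\psi(v)=\sum g_iv_i$ with $g_i\in\Z$, such that for an absolute constant $c>0$:
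\begin{enumerate}
\item[(a)] $|A\setminus\hat A|=O(sL)$, $|A'|\leq2s$, and $\hat A\subseteq\psi(K\cap\Z^d)$;
\item[(b)] $\psi$ is injective on $csK\cap\Z^d$, and $A'$ represents $w+\psi(v)$ for each $v$ in this set.
\end{enumerate}
Consequently, if $A'$ has $N$ distinct subset sums, then
\begin{equation}\label{eq:size}
s^dm\ll s^dk_1\cdots k_d\ll N .
\end{equation}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:CFP}, with $\beta=3$ and $\eta=0.005$, to the absolute values of the elements of $A$. These are distinct, and restoring the signs only translates the set of subset sums. Since $0\in P$, we may take integers $a_i\leq0\leq b_i$. Put $k_i=b_i-a_i$, omit the indices with $k_i=0$, and decrease $c$. Finally, add two further elements of $\hat A$ to $A'$. Using the first in every sum and the second in none makes all the subsets nonempty and proper. The estimates~\eqref{eq:size} follow from (a) and (b), because $|\hat A|\geq m/2$.
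\end{proof}

A {\em short progression} is a set $g\Z\cap[-gk,gk]$ with $g\in\Z_{\geq1}$ and $1\leq k\leq n^{0.52}$.

\begin{lemma}\label{lem:row}
Suppose that a short progression with difference $g$ contains at least $n^{0.49}$ values of $S$. Then, for one of the two signs, the terms of $S$ of that sign in the progression have mass at most $gn^{0.7}$. In particular, they take $O(n^{0.35})$ values.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:abs} to these values with $s=\lfloor n^{0.1}\rfloor$. The subset sums of $A'$ lie in $g\Z\cap[-2sgk,2sgk]$. Hence $s^dm\ll sk$, which forces $d=1$. Write $|g_1|=gq$. Since $k_1\gg n^{0.49}$, we have $\lfloor csk_1\rfloor\geq k$. Thus $A'$ represents all multiples of $gq$ in a subinterval of $[-2sgk,2sgk]$ of length at least $gqk$. By Lemma~\ref{lem:chain}, the terms of one sign in the progression that are outside $A'$ have mass at most $2sgk$. Also $\mu(A')\leq2sgk$, and $4sk\leq n^{0.7}$.
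\end{proof}

The next lemma is the source of the constant $3$ in Proposition~\ref{prop:list}.

\begin{lemma}\label{lem:lat}
Let $C\subset\R^2$ be a compact convex set of area $a$, symmetric about $0$, and let $\Lambda$ be a lattice of covolume $1$. If $C\cap\Lambda$ spans $\R^2$, then $|C\cap\Lambda|\leq\frac32a+2\sqrt a+1$.
\end{lemma}
\begin{proof}
Choose coordinates so that $\Lambda=\Z^2$ and $(1,0)$ is a shortest nonzero lattice vector in the norm defined by $C$. Let $f(y)$ be the length of the section of $C$ at height $y$. Minkowski's theorem gives $f(0)\geq\sqrt a$. Let $h\geq1$ be the largest integer height at which the section is nonempty. On $[-h,h]$ the function $f$ is even and concave, so
\[a\geq hf(0),\qquad a\geq2hf(h),\qquad a\geq\sum_{|j|\leq h}f(j)-f(h).\]
Therefore $h\leq\sqrt a$ and $\sum_{|j|\leq h}(f(j)+1)\leq\frac32a+2\sqrt a+1$.
\end{proof}

We also use a standard fact on {\em rounding}. Let $v_1,\ldots,v_N$ lie in a box in $\R^2$ centered at $0$. Each point of the zonotope $\sum[0,v_i]$ can be written as $\sum t_iv_i$ with $t_i\in[0,1]$ and at most two $t_i$ fractional. Rounding these to the nearest integer shows that the point differs from a subset sum of the $v_i$ by a vector in the box.

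\subsection{The upper bound}
\begin{proof}[Proof of Proposition~\ref{prop:list}]
We may assume that $S$ has at least $3r$ values. We shall find a set $W\subseteq\Z\cap[-n,n]$ and a {\em cost} function $\kappa:W\to\R_{\geq0}$, from a family of $n^{O(1)}$ such pairs, with two properties:
\begin{enumerate}
\item[(C1)] after the terms with $O(r)$ exceptional values are deleted, the remaining terms of $S$ lie in $W$ and have total cost at most $1+O(1/L)$;
\item[(C2)] for each $t\geq0$, at most $(3+O(1/L))nt+O(r)$ elements of $W$ have cost at most $t$.
\end{enumerate}
This suffices. List $W$ by increasing cost, omit the first $O(r)$ elements, and declare them exceptional too. By (C2), the $i$th remaining element has cost at least $i/((3+O(1/L))n)$. Then (C1) gives the required inequality.

\medskip\noindent{\bf Step 1: a small set with many sums.}
If some short progression contains all but at most $r$ values of $S$, let $A_0$ be the set of values in it. Otherwise let $A_0$ be the set of all values. Delete from $A_0$ the $\lfloor\sqrt n/L^3\rfloor$ elements of largest absolute value, leaving a set $A$ of size $m\geq r$. Apply Lemma~\ref{lem:abs} to $A$ with $s=\lfloor\sqrt n/L^4\rfloor$.

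Let $X=\mu(S)/2$, the common mass of the positive terms and of the negative terms. Each deleted value is at least as large in absolute value as every element of $A'$, so
\begin{equation}\label{eq:mass}
|w|\leq\mu(A')=O(X/L).
\end{equation}
Since $A'$ has $O(sn)$ subset sums, \eqref{eq:size} gives $d\leq2$. If $A_0$ lies in a short progression, then there are only $O(sn^{0.52})$ subset sums, and $d=1$.

\medskip\noindent{\bf Step 2: the case $d=1$.}
Put $q=|g_1|$. Let $B$ consist of $A'$ and all other terms of $S$ in $q\Z\cap[-qk_1,qk_1]$. Let $Y^+$ and $Y^-$ be the masses of the positive and the negative terms of $B\setminus A'$. Adjoining these terms one at a time, we see from Lemma~\ref{lem:abs}(b) that $B$ represents every multiple of $q$ in $[w-Y^-,w+Y^+]$. We claim that
\begin{equation}\label{eq:d1}
Y^++Y^-\leq\big(1+O(1/L)\big)qn .
\end{equation}
We may assume that $Y^++Y^-\geq qn$ and, by symmetry, that $w>Y^-$. By Lemma~\ref{lem:chain} with $g=1$ and $k=n$, the negative terms outside $B$ have mass less than $w-Y^-+qn$. Hence $X\leq qn+2\mu(A')$, and~\eqref{eq:mass} gives $X\leq(1+O(1/L))qn$. As $Y^+\leq X$ and $Y^-<w=O(X/L)$, the claim follows.

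Let $W$ be the set of nonzero multiples of $q$ in $[-n,n]$, and put $\kappa(z)=|z|/(qn)$. Declare exceptional the values in $A'$ and those outside $\hat A$. Then~\eqref{eq:d1} gives (C1), and at most $2nt$ elements have cost at most $t$.

\medskip
From now on $d=2$. Step 1 and~\eqref{eq:size} then give
\begin{equation}\label{eq:noAP}
\mbox{every short progression misses more than $r$ values of $S$,}
\end{equation}
\begin{equation}\label{eq:k1k2}
k_1k_2\ll\sqrt n\,L^4 .
\end{equation}
Moreover, only $O(\sqrt n/L^3)$ values lie outside $\hat A$.

\medskip\noindent{\bf Step 3: a choice of signs.}
We show that all but $O(r)$ values of $S$ lie in a set $W_0\subseteq[-n,n]$ with $W_0\cap(-W_0)=\emptyset$, taken from a family of $n^{O(1)}$ sets.

Apply Lemma~\ref{lem:abs} to $\hat A$ with $s_*=\lfloor n^{0.01}\rfloor$, and mark the resulting objects with a star. By (a), the set $A'_*\subseteq\hat A$ has $O(s_*^2k_1k_2)$ subset sums. So~\eqref{eq:size} and~\eqref{eq:k1k2} give $d_*\leq2$. If $d_*=1$, they place $\hat A_*$ in a short progression, contrary to~\eqref{eq:noAP}. Thus $d_*=2$, and $K_*$ has area $O(\sqrt n\,L^4)$.

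For $z\in\hat A_*$, let $v(z)$ be its preimage in $K_*\cap\Z^2$. Since $w_*$ is a subset sum of $A'_*$, we have $w_*=\psi_*(\omega)$ for some $\omega\in2s_*K_*\cap\Z^2$. Let $Z_*=\sum[0,v(z)]$, the sum being over $z\in\hat A_*\setminus A'_*$. If $-\omega\in Z_*$, then rounding gives a subset $E$ of these values with $\omega+\sum_{z\in E}v(z)\in K_*$. By (b), $A'_*$ would represent $-\sigma(E)$, contrary to~\eqref{eq:star}.

So some linear form $\ell$ satisfies $\ell(-\omega)<\min_{Z_*}\ell$. Normalize it by $\max_{K_*}\ell=1$. Then
\[\sum_{z\in\hat A_*\setminus A'_*}\max\big(0,-\ell(v(z))\big)<\ell(\omega)\leq2s_* .\]
With $\epsilon=n^{-0.1}$, it follows that only $O(n^{0.11})$ values satisfy $\ell(v(z))<-\epsilon$.

The slab $C=\{v\in K_*:|\ell(v)|\leq\epsilon\}$ has area at most $2\epsilon$ times that of $K_*$. If its lattice points span the plane, then there are $O(n^{0.41})$ of them by Lemma~\ref{lem:lat}. Otherwise they lie on a line through $0$, and their image is $\{0\}$ or a short progression. By Lemma~\ref{lem:row}, all but $O(n^{0.49})$ values in this image then have the same sign.

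Let $V$ consist of the lattice points of $K_*$ with $\ell>\epsilon$, together with the appropriate open half of the line, within $C$, in the second case. Put $W_0=\psi_*(V)\cap[-n,n]$. Since $\psi_*$ is injective on $K_*\cap\Z^2$, we have $W_0\cap(-W_0)=\emptyset$. There are $n^{O(1)}$ choices for $\psi_*$, $K_*$ and the half-line. Half-planes cut only $O(N^2)$ subsets out of a planar set of $N$ points, so there are $n^{O(1)}$ choices for $W_0$.

\medskip\noindent{\bf Step 4: a window of represented integers.}
We return to the objects of Step 1. We may assume that $g_1>0$ and $g_1k_1\geq|g_2|k_2$. Put
\[q=\gcd(g_1,g_2),\quad u_i=csk_i,\quad R=\frac{g_1u_1}{2},\quad\tau=\frac{qu_2}{2g_1},\quad\lambda_0(v)=\frac{qv_2}{g_1}.\]
The kernel of $\psi$ on $\Z^2$ is generated by $(g_2,-g_1)/q$, where $\lambda_0$ takes the value $-1$. Hence there is a real $\alpha$ with $\lambda_0(v)\equiv\alpha\psi(v)/q\pmod 1$ for all $v\in\Z^2$. By (b), this generator is not in $csK$. Since $g_1u_1\geq|g_2|u_2$, this implies $g_1/q>u_2$, that is, $\tau<1/2$.

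Suppose that $z\in q\Z$, $|z|\leq R$ and $\|\alpha z/q\|\leq\tau$. Then $z=\psi(v)$ with $|\lambda_0(v)|\leq\tau$. This gives $|v_2|\leq u_2/2$ and $|v_1|\leq(R+|g_2|u_2/2)/g_1\leq u_1$. So $A'$ represents $w+z$.

Let $T=\R/\Z\times\Z/q\Z$, and define $\phi:\Z\to T$ by $\phi(z)=(\alpha z/q,\,z)$. We regard real intervals as subsets of the identity component $T^0=\R/\Z$. With $B=A'$, we have shown that
\begin{equation}\label{eq:win}
\mbox{$B$ represents every $z$ with $|z-w|\leq R$ and $\phi(z-w)\in[-\tau,\tau]$.}
\end{equation}
Note that $q$ divides $w$. By (b), $R\ll\mu(A')\leq2sn$. Also $R\tau=qu_1u_2/4\gg qs^2m$. Together with $\tau<1/2$ and~\eqref{eq:mass}, these give
\begin{equation}\label{eq:par}
\tau/q\gg L^{-6},\qquad X\gg R\gg n^{3/2}L^{-10}.
\end{equation}

\medskip\noindent{\bf Step 5: enlarging the window.}
Put $D=\lceil L^7\rceil$. Call a term $z$ of $S\setminus B$ {\em good} if $\phi(z)\in[-\tau/8,\tau/8]$, and {\em bad} otherwise. As long as $\tau<1/2$ and there are more than $D^3$ bad terms, we modify the data as follows.

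Cover $T$ by at most $D^2$ arcs of length $\tau/(16D)$. One arc contains the images of $D$ bad terms; let $\xi$ be one of these images. Since $T$ is also covered by $D$ arcs of length $\tau/16$, there is $j_0\in\{1,\ldots,D\}$ with $j_0\xi\in[-\tau/16,\tau/16]$. Hence $\xi=\zeta+\varepsilon$, where $j_0\zeta=0$ and $|\varepsilon|\leq\tau/(16j_0)$. As $\xi\notin[-\tau/8,\tau/8]$, the order $e$ of $\zeta$ satisfies $2\leq e\leq j_0$.

For $0\leq j<e$, contracting $j$ of the chosen terms gives an integer of absolute value at most $Dn$ whose image lies in $j\zeta+[-\tau/8,\tau/8]$. Add $e-1$ of the chosen terms to $B$. The new $B$ represents every $z$ with
\[|z-w|\leq R-Dn,\qquad\phi(z-w)\in\langle\zeta\rangle+[-7\tau/8,7\tau/8].\]
Now replace $T$ by $T/\langle\zeta\rangle$, and put $e_0=|\langle\zeta\rangle\cap T^0|$. We identify the new identity component with $\R/\Z$ so that the quotient map on $T^0$ is multiplication by $e_0$. Then~\eqref{eq:win} holds with $R$, $\tau$, $q$ replaced by
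\[R-Dn,\qquad 7e_0\tau/8,\qquad qe_0/e .\]
The new $q$ divides the old one, and we still have $\phi^{-1}(T^0)=q\Z$.

Each round multiplies $\tau/q$ by at least $7/4$. By~\eqref{eq:par}, the process stops after $O(\log L)$ rounds. At that point $R\geq n^{1.4}$, $q\leq D$ and $\mu(B)=O(X/L)$.

It cannot stop with $\tau\geq1/2$. In that case $B$ would represent every multiple of $q$ within $R$ of $w$. Lemma~\ref{lem:chain} would then give $X\leq\mu(B)+|w|+qn=O(X/L)$, which is absurd. So at most $D^3$ bad terms remain, and the sequence $G$ of good terms satisfies
\begin{equation}\label{eq:G}
\mu(S\setminus G)=O(X/L),\qquad|\sigma(G)|=O(X/L).
\end{equation}

From now on $q$, $\tau$, $\phi$ denote the final data, and $\alpha$ is chosen so that $\phi(z)=\alpha z/q\in T^0$ for $z\in q\Z$. For a good term $z$, let $\lambda(z)$ be the representative of $\phi(z)$ in $[-\tau/8,\tau/8]$.

Let $H$ be the product of the numbers $e_0$. For $v\in K$ we have $|H\lambda_0(v)|\leq L^{O(1)}\tau/s<\tau/8$. So a term $z=\psi(v)$ outside $B$, with $v\in K\cap\Z^2$, is good, and
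\begin{equation}\label{eq:lin}
\lambda(z)=H\lambda_0(v).
\end{equation}

\medskip\noindent{\bf Step 6: a linear inequality.}
Consider the zonotope $Z=\sum_{z\in G}[0,(z,\lambda(z))]$, and let $f(x)$ be the length of its vertical section with abscissa $x$. We claim that $f(-w)<1$. Otherwise $Z$ contains a point $(-w,y)$ with $y\equiv-\phi(w)\pmod1$. Rounding gives a subsequence $E$ of $G$ with
\[|\sigma(E)+w|\leq n,\qquad\Big|\sum_{z\in E}\lambda(z)-y\Big|\leq\tau/8 .\]
By~\eqref{eq:win}, $B$ would represent $-\sigma(E)$, contrary to~\eqref{eq:star}.

The function $f$ is nonnegative and concave on an interval of length $\mu(G)$ centered at $\sigma(G)/2$. By~\eqref{eq:mass} and~\eqref{eq:G}, it follows that $f(\sigma(G)/2)\leq1+O(1/L)$. Take a supporting line $y+\gamma x={\rm const}$ of $Z$ at the top of this central section. By central symmetry, a parallel line supports $Z$ at the bottom of the section. Thus the width of $Z$ for the form $y+\gamma x$ equals $f(\sigma(G)/2)$, and
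\begin{equation}\label{eq:lev}
\sum_{z\in G}|\lambda(z)+\gamma z|\leq1+O(1/L).
\end{equation}
Put $\theta=\alpha+\gamma q$. Since $\mu(G)\leq2n^2$, we may perturb $\gamma$ so that $\theta\in n^{-3}\Z$ and~\eqref{eq:lev} still holds. There are then $n^{O(1)}$ possibilities for $q$ and for $\theta$ modulo $1$.

For $z\in G$, the point $(z/q,\lambda(z)+\gamma z)$ belongs to the lattice
\[\Lambda=\{(x,y):\ x\in\Z,\ y\equiv\theta x\ ({\rm mod}\ 1)\},\]
which has covolume $1$. In particular,
\begin{equation}\label{eq:lev2}
\sum_{z\in G}\|\theta z/q\|\leq1+O(1/L).
\end{equation}

\medskip\noindent{\bf Step 7: the cost function.}
Declare exceptional the values outside $W_0$ and the values of the terms outside $G$. By~\eqref{eq:lev2}, property (C1) holds for $W=W_0\cap q\Z$ and $\kappa(z)=\|\theta z/q\|$.

For $t\leq1/2$, the number of elements of cost at most $t$ is at most the number of pairs $\pm v$ of nonzero points of $\Lambda$ in $C_t=[-n,n]\times[-t,t]$. This uses $W_0\cap(-W_0)=\emptyset$. If these points span the plane, then by Lemma~\ref{lem:lat} the number of pairs is at most
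\begin{equation}\label{eq:span}
3nt+2\sqrt{nt}\leq(3+1/L)nt+L .
\end{equation}
If they are multiples of a primitive vector $\rho=(b,\delta)$ of $\Lambda$ with $b\geq1$, then the number of pairs is at most $n/b$, and also at most $t/|\delta|$ when $\delta\neq0$. Hence (C2) holds, and we are done, unless $\Lambda$ has a primitive vector $\rho=(b,\delta)$ with
\[1\leq b<n/r,\qquad|\delta|<1/(3n).\]

Assume that it has. Write $\theta=(a+\delta)/b$, where $\gcd(a,b)=1$. Every point $(x,y)\in\Lambda\setminus\R\rho$ with $|x|\leq n$ satisfies
\begin{equation}\label{eq:off}
|y|\geq(1-|\delta|n)/b\geq2/(3b).
\end{equation}

Suppose first that fewer than $n^{0.49}$ values of $S$ are divisible by $qb$. Declare them exceptional, and remove the multiples of $qb$ from $W$. If some remaining element has cost at most $t$, then $t\geq2/(3b)>|\delta|$. So $C_t$ contains $\rho$ and a lattice point off $\R\rho$. Then~\eqref{eq:span} applies, and (C2) holds.

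Suppose finally that at least $n^{0.49}$ values are divisible by $qb$. We first show that $b\geq r/4$. By~\eqref{eq:lin}, the point of $\Lambda$ attached to a good term $\psi(v)\in\hat A$ is the image of $v$ under an injective linear map. So the values in $\hat A$ whose points lie on $\R\rho$ come from a line through $0$ in $K$. By~\eqref{eq:k1k2}, they lie in a short progression. By~\eqref{eq:noAP}, at least $r/2$ good terms therefore have their points off $\R\rho$. Now~\eqref{eq:lev} and~\eqref{eq:off} give $b\geq r/4$.

It follows that the multiples of $qb$ in $[-n,n]$ lie in a short progression. By Lemma~\ref{lem:row} and symmetry, we may assume that the negative terms divisible by $qb$ have mass at most $qbn^{0.7}$. Declare their $O(n^{0.35})$ values exceptional. By~\eqref{eq:lev} and~\eqref{eq:off}, at most $2b$ good terms are not divisible by $qb$. Adding up the negative terms of $S$ and using~\eqref{eq:G}, we obtain
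\begin{equation}\label{eq:X}
X=O(qbn),\qquad|\sigma(G)|=O(qbn/L).
\end{equation}

Let $W$ now consist of the positive multiples of $qb$ up to $n$ and the elements of $W_0\cap q\Z$ not divisible by $qb$. For $x\in\Z$ put $j(x)=b\|ax/b\|$, a nonnegative integer. Define
\[\kappa(qx)=\begin{cases}
x/(bn)&\mbox{if $b\mid x$ and $x>0$},\\
\big(j(x)-|x|/n\big)/b&\mbox{if $b\nmid x$}.
\end{cases}\]
This is nonnegative for $|x|\leq n$. Put $\gamma'=(1/n-|\delta|)/b$, so that $0<\gamma'\leq1/(bn)$. In the first case $\|\theta x\|=|\delta|x/b$, and in the second $\|\theta x\|\geq(j(x)-|\delta x|)/b$. So in both cases
\[\kappa(qx)\leq\|\theta x\|+\gamma'x .\]
Sum the right side over all good terms $qx$. By~\eqref{eq:lev2} and~\eqref{eq:X}, the result is at most $1+O(1/L)$. The negative multiples of $qb$ contribute at least $-n^{-0.3}$ to this sum. Hence (C1) holds.

It remains to check (C2). At most $nt$ positive multiples of $qb$ have cost at most $t$. On the other elements the cost is an even function and $W_0\cap(-W_0)=\emptyset$. So it suffices to count the $x\in[1,n]$ with $j(x)\geq1$ and $j(x)-x/n\leq bt$. For a fixed value $j=j(x)\leq bt+1$, these $x$ lie in two residue classes modulo $b$ and in an interval of length $n\min(1,bt+1-j)$. These lengths add up to $nbt$. The count is therefore at most $2nt+2(bt+1)$. Altogether at most $(3n+2b)t+2$ elements of $W$ have cost at most $t$. Since $b<n/r$, this proves (C2).
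\end{proof}

\subsection{Proof of the theorems}
We use the classical estimates $p(M)\leq e^{\pi\sqrt{2M/3}}$ and $\log p(M)=\pi\sqrt{2M/3}+O(\log M)$.

Both lower bounds come from one construction. Take a partition $b=j_1+\ldots+j_N$ with all $j_i<b$, and give each part a {\em color} $\varepsilon_i\in\{-1,0,1\}$. The terms $j_i+\varepsilon_ib$ have sum $eb$, where $e=1+\sum\varepsilon_i$. Adjoin $|e|$ copies of $-b$ if $e>0$, and $|e|$ copies of $b$ if $e<0$.

The resulting sequence has sum zero, and it is minimal. Indeed, reduction modulo $b$ shows that a zero-sum subsequence contains either none or all of the terms $j_i+\varepsilon_ib$. The adjoined terms are all equal, so the subsequence is empty in the first case and is the whole sequence in the second.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For the upper bound, apply Proposition~\ref{prop:list}. There are $n^{O(1)}$ lists. By~\eqref{eq:Lam}, there are $n^{O(r)}=e^{O(\sqrt n/L)}$ choices for the exceptional values and their multiplicities. The numbers $m_i$ describe a partition of an integer at most $(3+O(1/L))n$. Hence $\log h(n)\leq\pi\sqrt{2n}+O(\sqrt n/L)$.

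For the lower bound, put $k=\lfloor n^{2/3}\rfloor$ and $b=n-k$. Apply the construction to colored partitions of $b$ with parts at most $k$. All terms lie in $[-n,n]$, and distinct colored partitions give distinct sequences.

Write $b=M_{-1}+M_0+M_1$ with $M_\varepsilon=b/3+O(1)$, and let the parts of color $\varepsilon$ form a partition of $M_\varepsilon$. At most $M_\varepsilon\,p(M_\varepsilon-k)=o(p(M_\varepsilon))$ of these partitions have a part larger than $k$. Therefore
\[\log h(n)\geq3\pi\sqrt{2b/9}-O(L)=\pi\sqrt{2n}-O(n^{1/6}).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:supp}]
If $S$ has $N$ nonexceptional values, then Proposition~\ref{prop:list} gives $N(N+1)/2\leq(3+O(1/L))n$. So $S$ has at most $\sqrt{6n}+O(\sqrt n/L)$ values.

Conversely, apply the construction to the parts $1,\ldots,k$ in each of the colors $0$ and $1$, and $1,\ldots,k+1$ in color $-1$. Then $b=3k(k+1)/2+k+1$ and $e=0$. Choose the largest $k$ with $b+k\leq n$. We obtain a minimal sequence in $[-n,n]$ with $3k+1=\sqrt{6n}+O(1)$ terms, all distinct.
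\end{proof}

\section{The construction via an example}\label{sec:ex}
The construction resembles the reduction used in~\cite{S2}, run in reverse. Start from the identity $j_1+\ldots+j_N=b$. A part of color $1$ is expanded into the pair $j+b,\,-b$, and a part of color $-1$ into the pair $j-b,\,b$. Opposite copies of $b$ are then cancelled. When $b$ is slightly smaller than $n$, all three colors are available for every small part. Proposition~\ref{prop:list} shows that, on the logarithmic scale, no other family of minimal solutions is larger.

\begin{expl}
Let $n=10$ and $b=7$, and take the partition $7=3+2+1+1$. Table~\ref{tab} shows five colorings and the primitive partition identities that they produce.
\end{expl}

\begin{table}[ht]
\caption{Minimal solutions obtained from $7=3+2+1+1$.}\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
{\bf Colors} & {\bf Terms $j_i+7\varepsilon_i$} & $e$ & {\bf Partition identity}\\ \hline\hline
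$(0,0,0,0)$ & $3,2,1,1$ & $1$ & $3+2+1+1=7$\\ \hline
$(1,0,0,0)$ & $10,2,1,1$ & $2$ & $10+2+1+1=7+7$\\ \hline
$(0,-1,0,0)$ & $3,-5,1,1$ & $0$ & $3+1+1=5$\\ \hline
$(1,-1,0,0)$ & $10,-5,1,1$ & $1$ & $10+1+1=5+7$\\ \hline
$(-1,-1,-1,0)$ & $-4,-5,-6,1$ & $-2$ & $1+7+7=4+5+6$\\ \hline
\end{tabular}
\end{center}
\end{table}

\end{document}
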